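# A short proof of the Grimmett–Janson uniqueness theorem for random-cluster measures on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Janson proved that a regular tree whose boundary condition is an open equivalence relation on rays has a unique random-cluster measure when $q\ge1$ and $p$ is above an explicit threshold. We give a short proof. We take the infimum and supremum of the conditional odds that a branch reaches infinity, and one step of the tree recursion shows that they coincide. The uniqueness argument uses no cutsets, correlation inequalities, contraction estimates or finite-volume limits. It works for every $p$ above the free critical point, so it also gives a short proof of Häggström's conjecture, recently established by Blanca, Gheissari, Park and Zhang.

## 1. Introduction

### The theorem

Let $T=(V,E)$ be the $(m+1)$-regular tree, $m\ge2$, with root $0$. A *ray* is an infinite self-avoiding path from $0$. The rays form a compact space $\mathcal R$ in the product topology. Let $\sim$ be an equivalence relation on $\mathcal R$ that is *open* as a subset of $\mathcal R^2$. The *wired* relation, which has a single class, is an example.

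Add one point at infinity, called a *ghost*, for each class. Every infinite self-avoiding path eventually follows a unique ray, and so leads to a ghost. In a configuration $\omega\in\{0,1\}^E$, an open edge connects its endpoints, and an infinite open path connects its vertices to its ghost. *Clusters* are the classes of the equivalence relation generated by these connections.

For finite $\Lambda\subset V$, let $E_\Lambda$ be the set of edges with both ends in $\Lambda$, and let $\kappa_\Lambda(\omega)$ count the clusters that meet $\Lambda$. For $p\in[0,1]$, $q\ge 1$ and $\xi\in\{0,1\}^E$, define a probability measure on the configurations that agree with $\xi$ off $E_\Lambda$ by

$$
\phi^\xi_\Lambda(\omega)\ \propto\ q^{\kappa_\Lambda(\omega)}\prod_{e\in E_\Lambda}p^{\omega(e)}(1-p)^{1-\omega(e)}. \tag{1}
$$

We write $\phi^1_\Lambda$ when $\xi\equiv1$. A probability measure $\phi$ on $\{0,1\}^E$ is a *$\sim$-random-cluster measure* if, for every finite $\Lambda$, its conditional law given the configuration $\xi$ off $E_\Lambda$ is almost surely $\phi_\Lambda^\xi$. Section 6 compares this definition with the wording in [GJ]. Put

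$$
\pi=\frac{p}{p+q(1-p)}.
$$

**Theorem 1.** *Let $\sim$ be open, $q\ge1$ and $\pi>1/m$. Then $\phi^1_\Lambda$ converges weakly as $\Lambda\uparrow V$, and its limit is the unique $\sim$-random-cluster measure.*

### Previous results

Häggström [H] studied the wired relation. For $q>2$ he proved non-uniqueness on an interval of parameters ending at $\pi=1/m$, and he conjectured uniqueness for $\pi>1/m$. Jonasson [J] proved wired uniqueness when

$$
\pi\ \ge\ p_{\rm b}(m):=\frac{1-\beta}{1-\beta^m},\qquad \beta=m^{-1/(m-1)}.
$$

Grimmett and Janson [GJ, Theorem 6.3] proved the conclusion of Theorem 1 for all open relations when $\pi\ge p_{\rm b}(m)$. Since $p_{\rm b}(m)=(1+\beta+\dots+\beta^{m-1})^{-1}>1/m$, Theorem 1 contains their theorem.

Their proof first solves a branching-process problem, to show that the root is surrounded by cutsets all of whose vertices start infinite open paths. It then conditions on the outermost such cutset in a large box, compares with two finite-volume measures by the FKG inequality, and takes three successive limits.

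Blanca, Gheissari, Park and Zhang [BGPZ] proved Häggström's conjecture in 2026. They run the tree recursion on finite trees with random boundary conditions. They show that with high probability it stays away from its trivial fixed point and contracts to the other one. This gives weak spatial mixing at an exponential rate, and hence uniqueness. Park [P] adapted that method to $q<1$.

### What is new

The contribution is the uniqueness proof in Section 3. The recursion it uses is classical, and the idea that supercritical percolation excludes the trivial fixed point appears in [BGPZ]. The new step is to apply the recursion to the *infimum and supremum of conditional odds under the unknown infinite-volume measure itself*. One application then suffices. This replaces both the cutset argument, together with its branching-process problem, and the spatial-mixing analysis.

For the wired relation, the range $\pi>1/m$ is due to [BGPZ]. For general open relations, the range $1/m<\pi<p_{\rm b}(m)$ appears to be new. We do not obtain the mixing rates of [BGPZ].

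Beyond basic measure theory, we use two textbook facts.

* **Extinction criterion** [AN, §I.5]. The extinction probability of a Galton–Watson process is the least fixed point in $[0,1]$ of its offspring generating function $h$. Unless $h(z)\equiv z$, it equals $1$ if and only if $h'(1)\le1$.
* **FKG inequality** [G, Theorem 3.8]. Increasing events are positively correlated under a random-cluster measure with $q\ge1$ on a finite graph. We need this only for existence.

The branching-process theorem of [GJ] is not needed for Theorem 1. For completeness, Section 5 gives a short independent proof of it.

## 2. Two observations

The case $p=1$ is trivial, so assume $p<1$. Put $\lambda=p/(1-p)$, so that $\pi=\lambda/(\lambda+q)\le p$. We write an edge as $e=uv$, with $u$ the parent of $v$. Let $\Lambda_n$ be the set of vertices of depth at most $n$.

### A branch acts as one edge

Each class is open, so every ray has a vertex such that all rays through that vertex are equivalent. By compactness, there is $k$ such that the class of a ray is determined by its vertex of depth $k$.

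Call $e=uv$ *deep* if $u$ has depth at least $k$. Its *branch* $B_e$ consists of $e$ and all edges below $v$. All infinite paths in $B_e$ lead to the same ghost $\infty_e$. Let

$$
X_e=\mathbf 1\{B_e\text{ contains an infinite open path starting at }u\}.
$$

The branch meets the rest of the graph only at $u$ and $\infty_e$, and it connects these two points exactly when $X_e=1$.

For $n\ge k$, form a finite graph $\Gamma_n$ on $\Lambda_n$ and the ghosts as follows. Keep the edges of $E_{\Lambda_n}$. For each $e=uv$ with $u$ of depth $n$, replace $B_e$ by a single edge from $u$ to $\infty_e$, and give that edge the state $X_e$. Let $Z_n$ be the resulting configuration on $\Gamma_n$. Two vertices of $\Gamma_n$ are connected in $\omega$ if and only if they are connected in $Z_n$. In particular, all connection events are measurable.

### The edge rule

For any edge $e$, let $K_e$ be the event that its endpoints are connected after $e$ is closed. Opening $e\in E_\Lambda$ multiplies the weight in (1) by $\lambda$ on $K_e$, and by $\lambda/q$ otherwise. Hence a $\sim$-random-cluster measure satisfies, for every $e$,

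$$
\phi(e\text{ open}\mid\text{all other edges})=
\begin{cases}
p\quad(\text{odds }\lambda)&\text{on }K_e,\\
\pi\quad(\text{odds }\lambda/q)&\text{off }K_e.
\end{cases} \tag{2}
$$

A strictly positive probability measure on a finite cube $\{0,1\}^N$ is determined by the ratios of the masses of neighbouring points. Applying this to the conditional law on $E_\Lambda$ gives the converse: a measure satisfying (2) for every $e$ is a $\sim$-random-cluster measure.

## 3. Uniqueness

Define increasing functions on $[0,\infty)$ by

$$
s(x)=(1+x)^m-1,\qquad F(x)=\frac{\lambda\, s(x)}{q+\lambda+s(x)}.
$$

**Lemma 2.** *There is $x_*>0$ such that $F(x)>x$ for $0<x<x_*$ and $F(x)<x$ for $x>x_*$.*

*Proof.* For $x>0$, the difference $F(x)-x$ has the same sign as

$$
(\lambda-x)\frac{s(x)}x-(q+\lambda)
=(m\lambda-\lambda-q)+\sum_{j=1}^m\binom mj\Big(\lambda\,\frac{m-j}{j+1}-1\Big)x^j .
$$

The constant term is positive because $\pi>1/m$. The bracket in the sum decreases with $j$ and equals $-1$ at $j=m$. So the coefficients change sign exactly once, and by Descartes' rule of signs the polynomial has exactly one positive root. It is positive before that root and negative after it. ∎

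Let $\phi$ satisfy (2). For a deep edge $e=uv$, put

$$
Y_e=\mathbf 1\{u\text{ is connected to }\infty_e\text{ after all edges of }B_e\text{ are closed}\}.
$$

Call a pair $(e,H)$ *admissible* if $e$ is deep, $H$ is an event of positive probability that depends only on edges outside $B_e$, and $Y_e$ takes a constant value $y$ on $H$. For such a pair define

$$
r(e,H)=q^{1-y}\,\frac{\phi(X_e=1\mid H)}{\phi(X_e=0\mid H)}.
$$

The next proposition says that a whole branch obeys the edge rule, with $x_*$ in place of $\lambda$.

**Proposition 3.** *We have $r(e,H)=x_*$ for every admissible pair.*

*Proof.* Let $a$ and $b$ be the infimum and supremum of $r$ over all admissible pairs.

*Step 1: $0<a\le b<\infty$.* Given $H$, reveal the edges of $B_e$ one at a time. By (2), each is open with conditional probability at least $\pi$. So the configuration on $B_e$ dominates independent percolation with density $\pi$. Since $m\pi>1$, that percolation has $X_e=1$ with a probability $\delta>0$, which does not depend on $e$ or $H$. Also, $X_e=1$ requires $e$ to be open. Hence $\delta\le\phi(X_e=1\mid H)\le p$, and therefore $\delta\le a\le b\le q\lambda$.

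*Step 2: $F(a)\le r(e,H)\le F(b)$ for every admissible pair.* Let $e=uv$, and let $e_1,\dots,e_m$ be the edges from $v$ to its children. Their branches act as $m$ parallel edges from $v$ to $\infty_e$. Consequently,

$$
Y_{e_i}=\max_{j\ne i}X_{e_j}\quad\text{when $e$ is closed}, \tag{3}
$$

$$
K_e=\{Y_e=1\}\cap\{\max_i X_{e_i}=1\}. \tag{4}
$$

For $S\subseteq\{1,\dots,m\}$, let $H_S$ be the event that $H$ occurs and $\{i:X_{e_i}=1\}=S$. Put

$$
w(S)=\phi(H_S,\ e\text{ closed}),\qquad W=\sum_{S\neq\varnothing}w(S).
$$

For $i\notin S$, the event $H'=(H_S\cup H_{S\cup\{i\}})\cap\{e\text{ closed}\}$ depends only on edges outside $B_{e_i}$. By (3), the value of $Y_{e_i}$ on $H'$ is $0$ if $S=\varnothing$ and $1$ otherwise. Thus either $H'$ is null or $(e_i,H')$ is admissible. In both cases,

$$
a\,w(\varnothing)\le q\,w(\{i\})\le b\,w(\varnothing),
\qquad
a\,w(S)\le w(S\cup\{i\})\le b\,w(S)\quad(S\ne\varnothing).
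$$

By induction,

$$
a^{|S|}w(\varnothing)\le q\,w(S)\le b^{|S|}w(\varnothing)\qquad(S\neq\varnothing).
$$

In particular $w(\varnothing)>0$, because $w(\varnothing)+W\ge(1-p)\phi(H)>0$. Summing over $S\ne\varnothing$ gives

$$
s(a)\le t\le s(b),\qquad\text{where } t=qW/w(\varnothing). \tag{5}
$$

The event $H_S$ does not depend on the state of $e$. By (2) and (4), $\phi(H_S,\ e\text{ open})$ equals $(\lambda/q)\,w(\varnothing)$ if $S=\varnothing$, and $\lambda q^{y-1}w(S)$ otherwise. On $H_S$, we have $X_e=1$ exactly when $e$ is open and $S\ne\varnothing$. Hence

$$
r(e,H)=\frac{\lambda W}{(1+\lambda/q)\,w(\varnothing)+W}=\frac{\lambda t}{q+\lambda+t}.
$$

This is increasing in $t$, so (5) proves the claim.

*Step 3.* Taking the infimum and supremum in Step 2 gives $F(a)\le a$ and $b\le F(b)$. By Step 1 and Lemma 2,

$$
x_*\le a\le b\le x_*. \qquad ∎
$$

**Proof of uniqueness in Theorem 1.** Fix $n\ge k$, and condition on all coordinates of $Z_n$ except one.

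* If the remaining coordinate is the state of an edge $e\in E_{\Lambda_n}$, its conditional odds are $\lambda$ or $\lambda/q$, by (2).
* If it is a variable $X_e$, its conditional odds are $x_*$ or $x_*/q$, by Proposition 3.

In each case the first value applies exactly when the other coordinates connect the endpoints of the corresponding edge of $\Gamma_n$. These ratios are positive and finite, and they do not depend on $\phi$. They therefore determine the law of $Z_n$. So $\phi$ is determined on $E_{\Lambda_n}$ for every $n\ge k$, and is unique. ∎

The proof also identifies the measure. The law of $Z_n$ is the random-cluster measure on $\Gamma_n$ with parameter $p$ on tree edges and $x_*/(1+x_*)$ on edges to ghosts.

## 4. Existence

This is the usual monotonicity argument (compare [GJ, Theorem 6.1(b)]), arranged so that no martingale convergence is needed.

Each $\phi_\Lambda^1$ is the random-cluster measure of the finite graph $(\Lambda,E_\Lambda)$ with some vertices identified. If $\Lambda\subseteq\Delta$, then $\phi^1_\Lambda$ is $\phi^1_\Delta$ conditioned on all edges of $E_\Delta\setminus E_\Lambda$ being open, since the two measures have the same neighbour ratios. By FKG, $\phi^1_\Lambda(A)$ decreases with $\Lambda$ for every increasing event $A$. By inclusion–exclusion all cylinder probabilities converge, so $\phi^1_\Lambda$ has a weak limit $\phi$.

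Let $\mathcal A$ be the class of events $A=\bigcap_jA_j$, where $A_1\supseteq A_2\supseteq\cdots$ are increasing cylinder events. For such $A$, exchanging two infima gives

$$
\lim_{\Lambda\uparrow V}\phi^1_\Lambda(A)=\inf_\Lambda\inf_j\phi^1_\Lambda(A_j)=\inf_j\phi(A_j)=\phi(A). \tag{6}
$$

The class $\mathcal A$ is closed under finite unions and intersections. By König's lemma it contains $\{X_f=1\}$ for every deep edge $f$. It therefore contains $K_e$, which is an increasing event of $Z_n$ when $n$ is large.

Let $A$ be an increasing cylinder event that does not depend on $e$. Whenever $e\in E_\Lambda$,

$$
\phi_\Lambda^1(A,\ e\text{ open})=\pi\,\phi^1_\Lambda(A)+(p-\pi)\,\phi^1_\Lambda(A\cap K_e).
$$

By (6), the same identity holds for $\phi$. These events $A$ include the whole space, are closed under intersection, and generate the $\sigma$-field of the edges other than $e$. So the identity holds for all $A$ in that $\sigma$-field, which is (2). This completes the proof of Theorem 1. ∎

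## 5. The branching-process theorem

Perform bond percolation with density $p\in[0,1)$ on a Galton–Watson tree whose offspring generating function satisfies $G(0)=0$ and $1<G'(1)<\infty$. A vertex is *blue* if it starts an infinite open path directed away from the root. Let $\theta=\theta(p)$ be the probability that the root is blue. Let $\gamma$ be the probability that every ray contains a blue vertex. Since $G$ is strictly convex and $G'(0)<1$, there is a unique $\beta\in(0,1)$ with $G'(\beta)=1$.

**Theorem 4** ([GJ, Theorem 2.2]). *The number $\gamma$ is the least root in $[p\theta,1]$ of $\alpha=\theta+G(\alpha-p\theta)$. Moreover,*

$$
\gamma=1\iff G'(1-p\theta)\le1\iff p\ge p_G:=\frac{1-\beta}{1-G(\beta)},
$$

*and $p_G$ is the unique solution of $G'(1-p\theta(p))=1$.*

The proof is a one-type version of the colour decomposition in [GJ, Section 3].

*Proof.* Call a vertex *pale* if it is not blue. Note that $\theta<1$, since $p<1$. Independently, each child of the root is

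* blue and joined to the root by an open edge, with probability $p\theta$;
* blue and joined to the root by a closed edge, with probability $(1-p)\theta$;
* pale, with probability $1-\theta$.

The root is pale exactly when no child is of the first kind. Given this, the number of pale children has generating function

$$
h(z)=\frac{G\big((1-p)\theta+(1-\theta)z\big)}{1-\theta},
$$

and their subtrees are independent copies of the tree conditioned to have a pale root. So the component of pale vertices containing a pale root is a Galton–Watson tree with generating function $h$.

By König's lemma, every ray contains a blue vertex exactly when the root is blue or this component is finite. Thus $\gamma=\theta+(1-\theta)z_0$, where $z_0$ is the least fixed point of $h$ in $[0,1]$. The substitution $\alpha=\theta+(1-\theta)z$ turns $z=h(z)$ into the stated equation, which has no root in $[p\theta,\theta)$. As $h$ is strictly convex, $\gamma=1$ if and only if $h'(1)=G'(1-p\theta)\le1$, that is, $p\theta\ge1-\beta$.

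It remains to show that $p\theta-(1-\beta)$ and $p-p_G$ have the same sign. By strict convexity, $\psi(x)=x/(1-G(1-x))$ is strictly increasing on $(0,1]$. It satisfies $\psi(0+)=1/G'(1)$, $\psi(1-\beta)=p_G$ and $\psi(1)=1$. If $\theta>0$, the identity $h(1)=1$ reads $p=\psi(p\theta)$, and the claim follows. If $\theta=0$, then $p\le1/G'(1)<p_G$ by the extinction criterion, so both quantities are negative. ∎

## 6. A note on the definition

Grimmett and Janson explain their model as we do, with one point at infinity for each class. Their formal cluster count links two vertices of $\Lambda$ by an exterior open path, or by a single pair of equivalent infinite exterior open paths.

When $\Lambda\supseteq\Lambda_k$, that count equals $\kappa_\Lambda$. Indeed, each infinite open component of $E\setminus E_\Lambda$ then lies in the subtree of one vertex of depth $k$, and so reaches only one ghost. These sets $\Lambda$ already yield (2) for every edge. Hence our uniqueness statement covers every measure satisfying the literal definition in [GJ], and our limit is their $\phi^{1,\sim}_{p,q}$.

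For smaller $\Lambda$, the literal count omits connections that pass through two ghosts. These must be included, as in (1), for the conditional laws to be consistent.

For example, let $v_1,v_2,v_3$ be children of the root. Let one class consist of the rays through $v_1$ or through a fixed child of $v_3$, and let the remaining rays form a second class. Suppose that $0v_2$ is the only open edge at the root apart from possibly $e=0v_1$. Suppose also that $v_1$ and $v_2$ are blue, and that $v_3$ starts infinite open paths of both classes. This event has positive probability, because $Z_2$ has full support. On it, the literal count gives $e$ conditional probability $p$ for $\Lambda=\Lambda_2$, but $\pi$ for $\Lambda=\{0,v_1\}$. Definition (1) gives $p$ in both cases.
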